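# Ultimate sensitivity of cavity-enhanced Rydberg microwave electrometry in blackbody radiation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cavity-enhanced criticality has brought Rydberg microwave electrometry to 2.6 nV/cm/Hz$^{1/2}$, about three times the room-temperature blackbody floor of a pointlike sensor. We determine theoretically how much further any protocol can go. For atoms subject to collective thermal radiation and individual loss, we obtain the optimal Fisher information rate in closed form, for every atom number and arbitrary interactions. A cavity echo with a spatially patterned coupling attains this rate at any nonzero detector efficiency, without error correction. In a fixed spherical cell, the best sensitivity falls below the pointlike floor and scales as $\ln\ln N/\ln N$ with the atom number $N$. With ideal control, $10^8$ cesium atoms in a 15 mm cell reach 0.24 nV/cm/Hz$^{1/2}$, and no protocol can reach 0.14 nV/cm/Hz$^{1/2}$.

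---

Rydberg atoms are sensitive probes of microwave (MW) electric fields [1]. Their performance has been improved by superheterodyne detection [2], laser cooling [3] and MW-to-optical conversion [4]. Ding et al. used the edge of a non-equilibrium phase transition to obtain 49 nV/cm/Hz$^{1/2}$ [5]. Wang et al. steepened this edge with an optical cavity and obtained 2.6 nV/cm/Hz$^{1/2}$ [6]. At this level the thermal MW field matters, because a steeper edge amplifies it together with the signal. Santamaria-Botello et al. calculated the resulting floor [7]. Extended samples can lower it through their directivity [7,8], and classical antenna theory describes how loss limits directivity [9,10]. These treatments assume a linear receiver. They do not settle whether criticality, entanglement or error correction can do better.

Quantum metrology provides general bounds on the Fisher information (FI) under Markovian noise [11–13]. These bounds are attainable in principle by error correction [14], and they have been applied to critical sensors [15,16]. Spatial filtering of correlated dephasing is also known [17]. Recently, Oh, Lie and Lim found the exact FI rate of independent multilevel sensors relaxing at zero temperature [18]. Their result excludes collective relaxation, and they left thermal excitation and finite detection efficiency open. In this article, we solve the Rydberg problem with all three present. We show that the optimum over all quantum protocols equals the classical optimal-array expression of the type introduced by Gilbert and Morgan [9]. We give a cavity measurement that attains it, and we derive its sharp dependence on the atom number.

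## I. The measurement scheme

We consider $N$ atoms at known positions $\mathbf r_j$. Each has two Rydberg states $|r_1\rangle$ and $|r_2\rangle$, with transition frequency $\omega=ck$ and dipole moment $d$ along $z$. Let $\sigma_j=|r_1\rangle\langle r_2|_j$, and let $\Pi_{1j},\Pi_{2j}$ project on the two states. The MW signal is a $z$-polarized plane wave of known phase, travelling along $\mathbf n_0\perp z$. In the rotating frame, the Hamiltonian in frequency units is

$$H=H_0+\Omega H_1,\qquad H_1=\frac12\sum_j\left(s_j\sigma_j^\dagger+s_j^*\sigma_j\right),\tag{1}$$

where $\Omega=dE/\hbar$ and $s_j=e^{ik\mathbf n_0\cdot\mathbf r_j}$. If $|r_2\rangle$ is the lower state, $\mathbf n_0$ is replaced by $-\mathbf n_0$. The term $H_0$ is arbitrary. It contains detunings and the dipole–dipole and van der Waals interactions.

Blackbody radiation is described by the standard collective master equation [19]. Its spatial correlation matrix is

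$$K_{jj'}=\int e^{ik\mathbf n\cdot(\mathbf r_j-\mathbf r_{j'})}\,d\mu,\qquad d\mu=\frac{3}{8\pi}(1-n_z^2)\,d^2n.\tag{2}$$

Here $\mu$ is a probability measure on the unit sphere. The matrix $K$ is real and positive semidefinite, so $K=\sum_\alpha v_\alpha v_\alpha^{\mathsf T}$ with real vectors $v_\alpha$. The jump operators $J_a$ are

$$\begin{aligned}
J_\alpha^-&=\sqrt{\Gamma_-}\sum_jv_{\alpha j}\sigma_j,& J_\alpha^+&=\sqrt{\Gamma_+}\sum_jv_{\alpha j}\sigma_j^\dagger,\\
J_{j1}&=\sqrt{\gamma_1}\,|g\rangle\langle r_1|_j,& J_{j2}&=\sqrt{\gamma_2}\,|g\rangle\langle r_2|_j .
\end{aligned}\tag{3}$$

The rates $\Gamma_\pm$ are $\Gamma\bar n$ and $\Gamma(\bar n+1)$, in the order fixed by the level energies. Here $\Gamma=\omega^3d^2/(3\pi\epsilon_0\hbar c^3)$ and $\bar n$ is the thermal photon number. Only the sum $\Gamma_T=\Gamma(2\bar n+1)$ will enter.

The second line of Eq. (3) describes individual loss. We assume that the sink $|g\rangle$ keeps no accessible record of the state that decayed. The states are labelled so that $\gamma_1\ge\gamma_2\equiv\gamma>0$.

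A protocol may use any initial state, ancillas, controls, measurements and feedback that do not depend on $\Omega$. It has no access to the thermal field except through the atoms. This class includes optical cavities and operation at a critical point.

Our main result is that the largest FI on $\Omega$ obtainable in time $t$ satisfies

$$F_{\rm opt}(t)\le\mathcal Ft,\qquad \lim_{t\to\infty}\frac{F_{\rm opt}(t)}{t}=\mathcal F\equiv s^\dagger(\Gamma_TK+\gamma)^{-1}s,\tag{4}$$

for every $N$, every arrangement of the atoms and every $H_0$.

To attain this rate, we define the weights and the collective operator

$$w=(\Gamma_TK+\gamma)^{-1}s,\qquad W=i\sum_j\left(w_j^*\sigma_j-w_j\sigma_j^\dagger\right).\tag{5}$$

They obey

$$s^\dagger w=\Gamma_Tw^\dagger Kw+\gamma\|w\|^2=\mathcal F.\tag{6}$$

One cavity mode, with quadratures $[x,p]=i$, starts in the vacuum state. The following cycle is repeated $M$ times:

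1. Prepare all atoms in $|r_1\rangle$, giving the product state $|0\rangle$.
2. Apply the pulse $U=e^{i\zeta pW}$, of strength $\zeta$.
3. Let the atoms evolve for a time $\tau$ with an added uniform detuning $\delta\sum_j\Pi_{2j}$.
4. Apply $U^\dagger$.

At time $t=M\tau$, the quadrature $x$ is measured by homodyne detection with efficiency $\eta>0$.

Each cycle adds $\zeta[W(\tau)-W(0)]$ to $x$, so the initial projection noise of $W$ cancels. This is a two-time quantum nondemolition measurement in the spirit of Ref. [20]. Up to single-atom rotations, $U$ is a dispersive coupling of the cavity quadrature to the population differences, with spatial profile $|w_j|$. We treat preparation and pulses as instantaneous, and the cavity as lossless during one run.

## II. Derivative and FI of the cavity signal

We first calculate the slope and noise of the signal, without linearizing the atoms. Let $\mathcal L$ generate the atomic evolution in step 3, let $\mathcal E=e^{\tau\mathcal L}$, and put $\rho_u=e^{iuW}|0\rangle\langle0|e^{-iuW}$.

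Because $p$ commutes with both pulses, each cycle multiplies the cavity matrix element $\langle p-q/2|\rho_{\rm cav}|p+q/2\rangle$ by $\chi(\zeta p,\zeta q)$, where

$$\chi(u,\xi)={\rm tr}\!\left[e^{i\xi W}\,\mathcal E\!\left(e^{-i\xi W/2}\rho_u\,e^{-i\xi W/2}\right)\right].$$

This is a generating function of the kind used in full counting statistics [21]. It gives exactly

$$\langle e^{iqx}\rangle=e^{-q^2/4}\;\mathbb E\!\left[\chi(\zeta p,\zeta q)^M\right],$$

where $\mathbb E$ averages over a centered Gaussian $p$ of variance $1/2$. Expanding $\chi=1+i\xi m_1-\xi^2m_2/2+\cdots$, we find

$$\begin{aligned}
m_1(u)&={\rm tr}\,\rho_u\left[\mathcal E^\dagger(W)-W\right],\\
m_2(u)&={\rm tr}\,\rho_u\left[\mathcal E^\dagger(W^2)-\{W,\mathcal E^\dagger(W)\}+W^2\right].
\end{aligned}$$

The homodyne outcome, rescaled by $\eta^{-1/2}$, therefore has mean and variance

$$\begin{aligned}
\bar x&=\zeta M\,\mathbb E[m_1],\\
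V&=\frac1{2\eta}+\zeta^2M\,\mathbb E[m_2-m_1^2]+\zeta^2M^2\,{\rm Var}[m_1],
\end{aligned}\tag{7}$$

with $m_1$ and $m_2$ evaluated at $u=\zeta p$.

The atomic Hilbert space is finite-dimensional. Hence

$$m_1=\tau b(u)+O(\tau^2),\qquad m_2=\tau D(u)+O(\tau^2),$$

uniformly in $u$, and these expansions can be differentiated in $u$ and $\Omega$. The coefficients are

$$b(u)={\rm tr}\,\rho_u\mathcal L^\dagger(W),\qquad D(u)=\sum_a{\rm tr}\,\rho_u[W,J_a]^\dagger[W,J_a].$$

Both have bounded derivatives in $u$. The Hamiltonian, including all interactions, cancels from $D$.

*Slope.* We have $W|0\rangle=-i\sum_jw_j\sigma_j^\dagger|0\rangle$, which gives

$$\partial_\Omega b(0)=i\langle0|[H_1,W]|0\rangle={\rm Re}\,s^\dagger w=\mathcal F.\tag{8}$$

*Noise.* Direct evaluation gives

$$[W,\sigma_j]|0\rangle=iw_j|0\rangle,\qquad [W,\sigma_j^\dagger]|0\rangle=iw_j^*|0\rangle,$$

$$[W,J_{j1}]|0\rangle=0,\qquad \big\|[W,J_{j2}]|0\rangle\big\|^2=\gamma|w_j|^2.$$

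Summing over the channels and using Eq. (6), we obtain

$$D(0)=\Gamma_Tw^\dagger Kw+\gamma\|w\|^2=\mathcal F.\tag{9}$$

*Back-action.* The last term of $V$ is the feedback of the cavity fluctuations into the signal. Its leading part is set by the real number $b'(0)=i\langle0|[\mathcal L^\dagger(W),W]|0\rangle$. The added detuning contributes $2\delta\|w\|^2$ to this number, so we can choose $\delta$ such that $b'(0)=0$.

This choice does not depend on $\Omega$. Indeed, the contribution of $H_1$ contains three spin flips and has zero expectation in $|0\rangle$. Taylor's theorem then gives ${\rm Var}[m_1]=O(\tau^2\zeta^4+\tau^4\zeta^2)$.

We now measure time in units of $1/\gamma$ and insert these results in Eq. (7):

$$\begin{aligned}
\frac{\partial_\Omega\bar x}{\zeta t}&=\mathcal F+O(\zeta^2+\tau),\\
\frac{V}{\zeta^2t}&=\mathcal F+O\!\left(\frac1{\eta\zeta^2t}+\zeta^2+\tau+\zeta^4t+\zeta^2t\tau^2\right).
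\end{aligned}$$

Choose $\zeta=t^{-1/3}$ and $M=\lceil t^{4/3}\rceil$. Every error term is then $O(t^{-1/3})$. The FI of a measurement is at least its squared slope divided by its variance, so

$$F\ge\frac{(\partial_\Omega\bar x)^2}{V}=\mathcal Ft\left[1-O(t^{-1/3})\right].\tag{10}$$

The error constant depends on the sample, on $\Omega$ and on $\eta$. The limiting rate is $\mathcal F$ for every $H_0$, $\Omega$ and $\eta>0$.

## III. FI under arbitrary interactions and readouts

To show that no protocol does better, we use the following published bound [11–13]. Suppose that

$$H_1=\sum_a\left(h_a^*J_a+h_aJ_a^\dagger\right)+\sum_{a,a'}\mathfrak h_{aa'}J_a^\dagger J_{a'},$$

with complex numbers $h_a$ and a Hermitian matrix $\mathfrak h$. Then the quantum FI of every adaptive protocol obeys

$$F(t)\le4t\,\Big\|\sum_aA_a^\dagger A_a\Big\|,\qquad A_a=h_a+\sum_{a'}\mathfrak h_{aa'}J_{a'}.\tag{11}$$

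We split the signal as $s=\Gamma_TKw+\gamma w$. The first part of $H_1$ is reproduced by the thermal channels, with

$$h_\alpha^-=\tfrac12\sqrt{\Gamma_-}\,v_\alpha^{\mathsf T}w,\qquad h_\alpha^+=\tfrac12\sqrt{\Gamma_+}\,v_\alpha^{\mathsf T}w^*.$$

Since $J_{j2}^\dagger J_{j1}=\sqrt{\gamma_1\gamma_2}\,\sigma_j^\dagger$, the second part is reproduced by

$$\mathfrak h_{j2,j1}=\mathfrak h_{j1,j2}^*=\frac{\gamma w_j}{2\sqrt{\gamma_1\gamma_2}}.$$

All other coefficients are zero. It follows that

$$4\sum_aA_a^\dagger A_a=\Gamma_Tw^\dagger Kw+\gamma^2\sum_j|w_j|^2\left(\frac{\Pi_{1j}}{\gamma_2}+\frac{\Pi_{2j}}{\gamma_1}\right).$$

The operator in parentheses is at most $1/\gamma$. By Eq. (6), the right-hand side is therefore at most $\mathcal F$. Together with Eq. (10), this proves Eq. (4).

Consequently, neither a higher cavity finesse nor a sharper phase transition can raise the FI above $\mathcal Ft$. A superlinear growth with time, such as that fitted in Refs. [5,6], can only be transient for the field FI.

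Additional noise that does not depend on $\Omega$ leaves the upper bound valid. For example, pure dephasing at rate $\gamma_\phi$ has jump operators $\sqrt{2\gamma_\phi}\,\Pi_{2j}$ and adds $2\gamma_\phi\|w\|^2$ to Eq. (9). The echo, with weights adjusted accordingly, then attains the rate in Eq. (4) with $\gamma$ replaced by $\gamma+2\gamma_\phi$. With dephasing, the optimum lies between these two rates.

## IV. FI with different atom numbers in a finite cell

As in Ref. [6], the sensitivity is defined by $S=\delta E\sqrt t$. Equation (4) gives its optimal value as

$$S=\frac{S_{\rm th}}{\sqrt G},\qquad G=\Gamma_T\mathcal F,\qquad S_{\rm th}^2=\frac{\hbar\omega^3(2\bar n+1)}{3\pi\epsilon_0c^3}.\tag{12}$$

For $\bar n\gg1$, $S_{\rm th}$ is the homodyne thermal floor of Ref. [7]. In the pointlike limit, $s_j=K_{jj'}=1$, and we obtain

$$S^2=S_{\rm th}^2+\frac{\hbar^2\gamma}{Nd^2}.$$

This limit holds for entangled and critical sensors as well. Going below $S_{\rm th}$ thus requires the spatial structure of the field.

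Let the atoms lie in a ball of radius $R$. We define

$$\kappa=kR,\qquad C=\frac{N\Gamma_T}{\gamma},\qquad C'=\frac{N\Gamma_T}{\gamma+\Gamma_T},\qquad a_l=\frac{\kappa^l}{(2l+1)!!}.$$

For trial weights $w$, introduce the reception pattern $f(\mathbf n)=\sum_jw_j^*e^{ik\mathbf n\cdot\mathbf r_j}$. Equation (2) gives $w^\dagger Kw=\|f\|_\mu^2$, where the norm is that of $L^2(\mu)$. Completing the square yields

$$G=\max_w\left[2\,{\rm Re}f(\mathbf n_0)-\|f\|_\mu^2-\frac NC\|w\|^2\right].\tag{13}$$

We bound this quantity with a multipole expansion, following the approach of Harrington [10].

*Upper bound.* For every arrangement and every integer $L\ge0$,

$$G\le B_L^2+C(1+B_L)^2\varrho_L^2,\qquad B_L^2=\frac23(L+2)^2,\qquad \varrho_L=\sum_{l>L}(2l+1)a_l.\tag{14}$$

To prove this, we use

$$e^{ik\mathbf n\cdot\mathbf r}=\sum_l(2l+1)\,i^lj_l(kr)P_l(\mathbf n\cdot\hat{\mathbf r})$$

and $|j_l(kr)|\le a_l$ for $r\le R$. Truncation at $l=L$ gives a polynomial $f_L$ of degree at most $L$, with $|f-f_L|\le\varrho_L\sqrt N\|w\|$ everywhere on the sphere.

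The polynomial $Q=(n_x+in_y)f_L$ contains only spherical harmonics of order at most $L+1$. The addition theorem and $\mathbf n_0\perp z$ give

$$|f_L(\mathbf n_0)|^2=|Q(\mathbf n_0)|^2\le(L+2)^2\int|Q|^2\frac{d^2n}{4\pi}=B_L^2\|f_L\|_\mu^2.$$

Therefore

$$|f(\mathbf n_0)|\le B_L\|f\|_\mu+(1+B_L)\varrho_L\sqrt N\|w\|.$$

We insert this in Eq. (13) and maximize separately over $\|f\|_\mu$ and $\|w\|$. The result is Eq. (14).

*Lower bound.* If the positions are independent and uniform in the ball, the average of $G$ satisfies

$$\overline G\ge\sum_{l\ge0}\frac{2l+1}{3/2+1/(C'\lambda_l)},\qquad \lambda_l=3\int_0^1j_l(\kappa y)^2y^2\,dy.\tag{15}$$

To prove this, take $w_j^*=\varphi(\mathbf r_j)/N$ with the finite sum

$$\varphi(\mathbf r)=\sum_l(2l+1)c_l(-i)^lj_l(kr)P_l(\hat{\mathbf r}\cdot\mathbf n_0)$$

and real coefficients $c_l$. Orthogonality of the Legendre polynomials gives

$$\bar f(\mathbf n)=\sum_l(2l+1)c_l\lambda_lP_l(\mathbf n\cdot\mathbf n_0),\qquad \overline{|\varphi|^2}=\sum_l(2l+1)c_l^2\lambda_l.$$

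Independence of the positions gives

$$\overline{\|f\|_\mu^2}=\left(1-\frac1N\right)\|\bar f\|_\mu^2+\frac{\overline{|\varphi|^2}}N,\qquad \overline{\|w\|^2}=\frac{\overline{|\varphi|^2}}N.$$

We also have $d\mu\le\frac32\,d^2n/4\pi$ and $1/C+1/N=1/C'$. Averaging Eq. (13) therefore yields

$$\overline G\ge\sum_l(2l+1)\left[2c_l\lambda_l-\frac32c_l^2\lambda_l^2-\frac{c_l^2\lambda_l}{C'}\right].$$

Optimizing each $c_l$ and increasing the number of terms proves Eq. (15). Because $\varphi$ depends only on position, the optimal pattern within this family can be fixed before the atoms are loaded.

For $\kappa^2\le4l+6$, the power series of $j_l$ alternates with decreasing terms. Its first two terms give the explicit estimate

$$\lambda_l\ge\frac{3a_l^2}{2l+3}\left(1-\frac{\kappa^2}{4l+6}\right)^2.\tag{16}$$

*Large atom number.* The two bounds meet as $N\to\infty$ at fixed $\kappa$ and $\Gamma_T/\gamma$. Let $\Lambda$ be the largest $l$ with $Ca_l^2\ge1$, and note that $a_{l+1}/a_l=\kappa/(2l+3)$.

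For the upper bound, take $L=\Lambda+2$. Then $\varrho_L=O(a_{\Lambda+1}/\Lambda)$ and $Ca_{\Lambda+1}^2<1$, so the second term of Eq. (14) is $O(1)$.

For the lower bound, fix $l_0$ such that $4l_0+6\ge2\kappa^2$ and $a_l$ decreases for $l\ge l_0$. For $l_0\le l\le\Lambda-1$ we have $Ca_l^2\ge(2\Lambda+1)^2/\kappa^2$. Equation (16) then shows that $C'\lambda_l$ is at least a constant times $\Lambda$. Each corresponding term of Eq. (15) is $\frac23(2l+1)[1-O(1/\Lambda)]$.

Summing these terms, we find that both the best arrangement and the average over a uniform gas obey

$$G=\frac23\Lambda^2+O(\Lambda).\tag{17}$$

Stirling's formula gives $\ln(1/a_l)=l\ln l+O(l)$, and hence $\Lambda\sim\ln N/(2\ln\ln N)$. The best sensitivity over all arrangements and protocols is thus

$$S_{\rm opt}=\sqrt6\,S_{\rm th}\,\frac{\ln\ln N}{\ln N}\,[1+o(1)].\tag{18}$$

A finite cell therefore has no absolute thermal floor, but it does not follow the $N^{-1/2}$ law either. Rescaling $\gamma$ by a constant changes $\Lambda$ by $O(1)$, so Eqs. (17) and (18) also hold with dephasing at a fixed rate. Equation (18) converges slowly, and we use the finite bounds below.

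## V. Sensitivity of the MW electric field

We evaluate these bounds for the cesium transition $47D_{5/2}\to48P_{3/2}$ used in Ref. [6], with $\omega/2\pi=6.96$ GHz and a temperature of 300 K. We take $d=1440\,ea_0$, which is the value quoted there multiplied by the angular factor $\sqrt6/5$. These parameters give

$$S_{\rm th}=0.84\ \text{nV/cm/Hz}^{1/2},\qquad \Gamma_T=94\ \text{s}^{-1}.$$

A ball of diameter 15 mm, the cell size of Ref. [6], has $\kappa=1.094$. Equation (16) then gives, for $l=0,\dots,4$,

$$\lambda_l\ge0.64,\quad 6.1\times10^{-2},\quad 2.28\times10^{-3},\quad 4.5\times10^{-5},\quad 5.6\times10^{-7}.$$

Table I lists the results of Eqs. (14) and (15). The three upper bounds on $G$ use $L=3$, 4 and 5, respectively.

**Table I.** Bounds for a 15 mm cell at 300 K. Sensitivities are in nV/cm/Hz$^{1/2}$ and are rounded to two digits.

| $N$ | $\gamma$ (s$^{-1}$) | $\overline G$ at least | $G$ at most | $S$ reached by the echo | Lower limit on $S$ for all protocols |
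|---|---|---|---|---|---|
| $10^6$ | $10^5$ | 5.4 | 23 | 0.36 | 0.18 |
| $10^7$ | $10^5$ | 7.7 | 26 | 0.30 | 0.17 |
| $10^8$ | $2\times10^4$ | 12.2 | 34 | 0.24 | 0.15 |

The last row is about 11 times better than the sensitivity measured in Ref. [6], and 3.5 times below the pointlike floor. For the same parameters, the loss-only expression $\hbar\sqrt{\gamma/N}/d$ gives 0.0012 nV/cm/Hz$^{1/2}$. It is too optimistic by more than two orders of magnitude.

Matching the phase of the signal with uniform weights, $w=s/N$, does not give this gain. For a uniform gas, $\cos y\ge1-y^2/2$ implies

$${\rm Re}\,\bar f(\mathbf n)\ge1-\frac{\kappa^2}{10}|\mathbf n-\mathbf n_0|^2.$$

Since $\int|\mathbf n-\mathbf n_0|^2d\mu=2$, the mean thermal noise is at least $(1-\kappa^2/5)^2$ times its pointlike value. Such a readout cannot go below about 0.64 nV/cm/Hz$^{1/2}$ at any atom number. The further improvement comes from the higher multipoles in $\varphi$, which cancel thermal radiation arriving from other directions.

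The values in Table I are analytical results for the model of Sec. I and have not been measured. They assume a known signal direction and phase, stationary atoms, accurate weights and ideal pulses. The cycle time must be short compared with the interaction and relaxation times, yet long compared with $1/\omega$ for the master equation to apply. We have not bounded the error constant in Eq. (10) for a specific apparatus. We therefore do not claim that existing hardware reaches these values.

## VI. Conclusion

In summary, we have determined the ultimate sensitivity of a Rydberg ensemble exposed to blackbody radiation and individual loss. The optimal FI rate is $s^\dagger(\Gamma_TK+\gamma)^{-1}s$ for every atom number, and interactions, criticality and error correction cannot increase it. A cavity echo attains this rate using product-state preparation and one homodyne measurement. In a fixed cell, the optimal sensitivity scales as $\ln\ln N/\ln N$ and passes below the pointlike thermal floor.

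For the transition and cell size of Ref. [6], a steeper response with a uniform readout can gain at most a factor of about four. Shaping the atom–cavity coupling can gain more than ten under ideal control. Finite pulse durations, cavity loss and atomic motion are the next effects to include in the protocol.

## References

[1] J. A. Sedlacek, A. Schwettmann, H. Kübler, R. Löw, T. Pfau, and J. P. Shaffer, Nat. Phys. 8, 819 (2012).

[2] M. Jing, Y. Hu, J. Ma, H. Zhang, L. Zhang, L. Xiao, and S. Jia, Nat. Phys. 16, 911 (2020).

[3] H.-T. Tu et al., arXiv:2307.15617 (2023).

[4] S. Borówka, U. Pylypenko, M. Mazelanik, and M. Parniak, Nat. Photonics 18, 32 (2024).

[5] D.-S. Ding, Z.-K. Liu, B.-S. Shi, G.-C. Guo, K. Mølmer, and C. S. Adams, Nat. Phys. 18, 1447 (2022).

[6] Q. Wang, Y. Liang, Z. Wang, S. Guan, P. Yang, P. Zhang, G. Li, and T. Zhang, arXiv:2502.19761 (2025).

[7] G. Santamaria-Botello, S. Verploegh, E. Bottomley, and Z. Popović, arXiv:2209.00908 (2022).

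[8] M. Cui, Q. Zeng, and K. Huang, arXiv:2601.18426 (2026).

[9] E. N. Gilbert and S. P. Morgan, Bell Syst. Tech. J. 34, 637 (1955).

[10] R. F. Harrington, J. Res. Natl. Bur. Stand. 64D, 1 (1960).

[11] R. Demkowicz-Dobrzański, J. Czajkowski, and P. Sekatski, Phys. Rev. X 7, 041009 (2017).

[12] S. Zhou, M. Zhang, J. Preskill, and L. Jiang, Nat. Commun. 9, 78 (2018).

[13] K. Wan and R. Lasenby, Phys. Rev. Research 4, 033092 (2022).

[14] S. Zhou and L. Jiang, Phys. Rev. Research 2, 013235 (2020).

[15] U. Alushi, W. Górecki, S. Felicetti, and R. Di Candia, arXiv:2402.15559 (2024).

[16] P. Blinova and K. Wang, arXiv:2609.15974 (2026).

[17] P. Sekatski, S. Wölk, and W. Dür, arXiv:1905.06765 (2019).

[18] C. Oh, S. H. Lie, and Y. Lim, arXiv:2609.21418 (2026).

[19] Z. Ficek and R. Tanaś, Phys. Rep. 372, 369 (2002).

[20] C. M. Caves, K. S. Thorne, R. W. P. Drever, V. D. Sandberg, and M. Zimmermann, Rev. Mod. Phys. 52, 341 (1980).

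[21] Yu. V. Nazarov and M. Kindermann, Eur. Phys. J. B 35, 413 (2003).
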